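# The price of moral hazard in contracts for acquiring information

Claude

*Autonomous unpublished manuscript*

**Abstract.** A principal hires an agent with limited liability to learn about a state and take a decision. Output is nonnegative and the cost of learning is mutual information. We show that: 1) in every decision problem the principal can earn at least $1/e$ of first-best welfare, and this constant is sharp; 2) the whole worst-case Pareto frontier has a closed form and is guaranteed by a smoothed debt contract indexed to the state; 3) the principal never needs to pay more than output; and 4) without a capacity constraint, the optimal contract has a polynomial-time approximation scheme, although it is NP-hard to decide whether the agent is worth hiring.

## 1 Introduction

A principal who cannot watch an expert learn must reward him for results. If he cannot be fined, these rewards leave him a rent, and she responds by asking for less information. This paper determines how much she can lose in this way, and how to find the contract that loses least.

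As an example, consider an investor with $n$ equally promising projects. Exactly one succeeds, and it returns $\log(1+nA)$. An analyst pays one unit of money per nat of information. First-best welfare is $V=\log(1+A)$. If the investor keeps $\beta$ from a success and hands over the rest, then for large $n$ the analyst finds the right project with odds $Ae^{-\beta}$. The best $\beta$ earns her $W(A/e)$, where $W$ is the inverse of $w\mapsto we^w$. When $A$ is small, this is about $V/e$.

Our main result is that no decision problem is worse than this one. Whatever the states, decisions, prior, output $y$ and capacity of the agent, and for each $r\in[0,V]$, a contract of the form

$$b(d,\theta)=\log\Big(1+e^{-\beta(\theta)}\big(e^{\alpha y(d,\theta)}-1\big)\Big)\tag{1}$$

gives the agent at least $r$ and the principal at least

$$\Phi(r,V)=(1-e^{-r})\log\frac{e^V-1}{e^r-1},\qquad \Phi(0,V)=0.$$

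In the example, no contract does better as $n$ grows.

We then turn to the optimal contract for a given problem. First-order conditions do not identify it. In the two-state example of Clark and Reggiani (2021), the contract they yield with a slack participation constraint earns $5.321-0.566=4.755$, while paying nothing earns $5$. We show that the problem is NP-hard, but that convex programs approximate it at a rate independent of the numbers of states and decisions.

**Related literature.** The study of delegated expertise goes back to Demski and Sappington (1987). Our model is that of Clark and Reggiani (2021), who decompose optimal contracts into a piece rate, a state-dependent transfer and a distortion. Lindbeck and Weibull (2020) study the decision to invest or not under the same cost. Whitmeyer and Zhang (2022) find the cheapest contract for a given experiment, and Papireddygari and Waggoner (2022) do so for a fixed signal by linear programming. Our concern is the next step, the choice of experiment. Carroll (2019) instead studies a principal who does not know the agent's technology.

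Under general moral hazard there is no constant guarantee. The loss grows with the number of effort levels (Balmaceda et al. 2016), as does the gap between linear contracts and the first best (Dütting, Roughgarden and Talgam-Cohen 2019). A $1/e$ guarantee is known for an *agent* who chooses which actions to disclose (Deng and Li 2026). Hébert (2018) and Mattsson and Weibull (2023) derive debt from relative entropy measured against a fixed distribution. Here the reference distribution is the agent's own choice, which is the main difficulty.

Two ingredients are borrowed. The function $W$ is familiar from logit pricing (Li and Huh 2011). Our relaxation adapts rounding by conditioning (Barak, Raghavendra and Steurer 2011; Raghavendra and Tan 2012).

## 2 Model

There are finite sets of *decisions* $D$ and *states* $\Theta$, a full-support prior $\pi$, and *output* $y:D\times\Theta\to[0,\infty)$. We write $E_\pi$ for expectation over states. An *experiment* $p$ gives the probability $p(d|\theta)$ of each decision in each state. Its *marginal* is $q(d)=E_\pi\,p(d|\theta)$ and its cost is

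$$c(p)=E_\pi\sum_d p(d|\theta)\log\frac{p(d|\theta)}{q(d)}.$$

Money is thus measured in units of the price of a nat. The agent has *capacity* $k>0$ and must choose $p$ with $c(p)\le k$. Any $k>\log|D|$ imposes no constraint.

A *contract* is a function $b:D\times\Theta\to[0,\infty)$. A profile $(b,p)$ is *feasible* if $p$ maximizes the agent's utility $E_p[b]-c(p)$ within his capacity. The principal's profit is $E_p[y-b]$. *Welfare* is $S(p)=E_p[y]-c(p)$, and $V$ is its maximum subject to $c(p)\le k$.

For $r\in[0,V]$, let $\Pi(r)$ be the largest profit among feasible profiles that give the agent at least $r$, and let $\Pi=\Pi(0)$. Clark and Reggiani also require $b\le y$. Proposition 2 shows that this leaves $\Pi(r)$ unchanged.

**Rewriting contracts as plans.** A *plan* is an experiment $p$ with $c(p)\le k$, together with $a\in[0,1)^\Theta$ such that $p(d|\theta)\ge(1-a_\theta)q(d)$. In state $\theta$ the agent draws blindly from $q$ with probability $1-a_\theta$. Equivalently, with $\bar a=E_\pi a_\theta$,

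$$p(d|\theta)=(1-a_\theta)q(d)+x(d,\theta),\quad x\ge0,\quad \sum_dx(d,\theta)=a_\theta,\quad E_\pi x(d,\theta)=\bar a\,q(d).\tag{2}$$

Any $(q,a,x)$ satisfying (2) defines an experiment with marginal $q$. The plan's *rent* is $R(a)=-E_\pi\log(1-a_\theta)\ge\bar a$.

The next lemma is the mutual information case of known implementation results (Whitmeyer and Zhang 2022), with capacity added.

**Lemma 1.** *Given a plan, let $b=\log\frac{p(d|\theta)}{(1-a_\theta)q(d)}$ if $q(d)>0$ and $b=0$ otherwise. Then $(b,p)$ is feasible and gives the agent $R(a)$. Conversely, every feasible profile $(b,p)$ gives the agent at least $R(a)$ for some plan $(p,a)$. Hence*

$$\Pi(r)=\max_{\text{plans}}\ \big\{S(p)-\max\{r,R(a)\}\big\}.\tag{3}$$

*Proof.* The first claim follows from Theorem 1 in the appendix, with $Z_\theta=1/(1-a_\theta)$. For the second, Lagrange duality makes $p$ optimal without a capacity constraint against $\tau b$ for some $\tau\in(0,1]$. So $p=qe^{\tau b}/Z_\theta$ with $Z_\theta\ge1$. Take $a_\theta=1-1/Z_\theta$. Then $E_p[b]-c(p)\ge E_p[\tau b]-c(p)=R(a)$.

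Adding a constant to a contract raises the agent's utility to $r$ when needed, which gives (3). The maximum exists because $R(a)\to\infty$ as any $a_\theta\to1$. ∎

**Lemma 2.** *Suppose a feasible profile $(b,p)$ gives the agent less than $r\le V$. Then for some $\tau\in(0,1]$ the contract $b+\tau(y-b)$ gives him exactly $r$, and every best response $p'$ to it has $S(p')\ge S(p)$.*

*Proof.* His utility is continuous in $\tau$ and equals $V$ at $\tau=1$. Put $u(p)=E_p[b]-c(p)$ and $v(p)=E_p[y-b]$. We have $u(p)\ge u(p')$ and $u(p')+\tau v(p')\ge u(p)+\tau v(p)$, so $v(p')\ge v(p)$. Now use $S=(u+\tau v)+(1-\tau)v$. ∎

## 3 Results

**Summary of results.** If the agent's marginal $q$ were fixed, the principal could set a price $\beta(\theta)$ in each state as in the introductory example. But he changes $q$ when she changes the prices. The key observation is that his first-order conditions for $q$ coincide with those of a concave program built from her state-by-state profits. Solving that program gives prices and behavior that are consistent with each other. Proposition 1 uses this to find the worst-case frontier. Proposition 2 describes exactly optimal contracts.

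**The worst-case Pareto frontier.**

**Proposition 1.**

1. *In every problem and for every $r\in[0,V]$, there are $\alpha\in(0,1]$ and $\beta:\Theta\to[0,\infty)$ such that contract (1) is part of a feasible profile giving the agent at least $r$ and the principal at least $\Phi(r,V)$. This contract satisfies $0\le b\le y$.*
2. *For every $V>0$ and $\eta>0$ there is a problem with first-best welfare $V$ in which every feasible profile that gives the agent $r\in[0,V]$ gives the principal at most $\Phi(r,V)+\eta$.*

*Proof.*

*Step 1: a one-state problem.*

For $\rho\in[0,1]$ and $A\ge0$, let $o=o_\rho(A)\ge0$ solve $oe^{\rho(1+o)}=A$. It is continuous in $(\rho,A)$ and increasing in $A$. Define

$$G_\rho(A)=\rho o+(1-\rho)\log(1+o),\qquad g_\rho(v)=G_\rho(e^v-1).$$

Since $dA/do=(1+\rho o)e^{\rho(1+o)}$,

$$G_\rho'(A)=\frac{e^{-\rho(1+o)}}{1+o},\qquad g_\rho'(v)=1-\frac{1-e^{-\rho(1+o)}}{1+o}.\tag{4}$$

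The first expression falls with $o$ and the second does not. So $G_\rho$ is concave and $g_\rho$ is convex.

For $A>0$, the function $s\mapsto s\log(A/s)-(1-\rho-s)\log(1-s)$ is concave on $[0,1)$. It is stationary at $s=o/(1+o)$, where it equals $G_\rho(A)$. Substituting $A=e^v-1$ and $s=1-e^{-r}$, and noting that $o\le A$, we get

$$g_\rho(v)=\max_{0\le r\le v}\{\Phi(r,v)+(1-\rho)r\}.\tag{5}$$

Let $L(r,v)=v-r-\Phi(r,v)$ for $v>r$, and $L(r,v)=0$ for $v\le r$. By (5), evaluated at $\min\{r,v\}$,

$$g_\rho(v)\ge v-L(r,v)-\rho r\qquad\text{for all }r,v\ge0.\tag{6}$$

For $v>r$ we have $\partial L/\partial v=1-(1-e^{-r})/(1-e^{-v})$. Hence $L(r,\cdot)$ is convex, vanishes at $0$, and has slope in $[0,1]$.

*Step 2: consistent prices.*

Given $\alpha\in(0,1]$, $\rho\in[0,1]$ and $q\in\Delta(D)$, set

$$A_\theta(q)=\sum_dq(d)\big(e^{\alpha y(d,\theta)}-1\big),\qquad o_\theta=o_\rho(A_\theta(q)),\qquad\beta(\theta)=\rho(1+o_\theta).$$

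Let $b$ be contract (1). Then $0\le b\le\alpha y$ and $\sum_dq(d)e^{b(d,\theta)}=1+o_\theta$. Define

$$p(d|\theta)=\frac{q(d)e^{b(d,\theta)}}{1+o_\theta},\qquad U=E_\pi\log(1+o_\theta).$$

Suppose that $q$ maximizes the concave function $E_\pi G_\rho(A_\theta(q))$. By (4), its first-order condition is

$$E_\pi\frac{e^{b(d,\theta)}-1}{1+o_\theta}\le E_\pi\frac{o_\theta}{1+o_\theta}\qquad\text{for all }d.$$

Adding $E_\pi[1/(1+o_\theta)]$ to both sides gives the condition of Theorem 1. So $p$ is optimal against $b$ without a capacity constraint, and the agent's utility is $U$.

By (1), $e^{\alpha y-b}=e^{-b}\cdot1+(1-e^{-b})e^{\beta}$. Concavity of the logarithm gives $\alpha y-b\ge(1-e^{-b})\beta$. Also $\sum_dp(d|\theta)(1-e^{-b(d,\theta)})=o_\theta/(1+o_\theta)$. Therefore $E_p[\alpha y-b]\ge\rho E_\pi o_\theta$.

By Theorem 1, the value of contract $\alpha y$ without a capacity constraint is $V_\alpha=E_\pi\log(1+A_\theta(q_\alpha))$ for some $q_\alpha$. We obtain

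$$\begin{aligned}\alpha E_p[y]-c(p)-\rho U&=E_p[\alpha y-b]+(1-\rho)U\\&\ge E_\pi G_\rho(A_\theta(q))\ \ge\ E_\pi G_\rho(A_\theta(q_\alpha))\ \ge\ g_\rho(V_\alpha).\end{aligned}\tag{7}$$

The last inequality is Jensen's, applied to the convex function $g_\rho$.

*Step 3: capacity and participation.*

Choose $\alpha_0\in(0,1)$ with $\alpha_0\max y<k$. For $(q,\alpha,\kappa)\in\Delta(D)\times[\alpha_0,1]\times[0,1]$, put $\rho=\alpha\kappa$ and define $p$ and $U$ by the formulas of Step 2. Both are continuous in $(q,\alpha,\kappa)$. Map this point to the set of $(q',\alpha',\kappa')$ in the same domain whose coordinates maximize, respectively,

$$E_\pi G_\rho(A_\theta(q')),\qquad\alpha'(k-c(p)),\qquad\kappa'(U-r).$$

The correspondence has nonempty convex values and a closed graph. By Kakutani's theorem it has a fixed point, and there Step 2 applies.

Since $U\ge0$, we have $c(p)\le E_p[b]\le\alpha\max y$. So $c(p)>k$ would force $\alpha=\alpha_0$, a contradiction. Thus $(b,p)$ is feasible, and

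$$(1-\alpha)(k-c(p))=0,\qquad\kappa(U-r)=(U-r)_+.\tag{8}$$

*Step 4: the guarantee.*

Every experiment $p'$ satisfies $S(p')=(\alpha E_{p'}[y]-c(p'))/\alpha+(1/\alpha-1)c(p')$. It follows that

$$V\le V':=V_\alpha/\alpha+(1/\alpha-1)k.$$

Applying the same identity to $p$ and using (6), (7) and (8),

$$S(p)\ge V'-L(r,V_\alpha)/\alpha+(U-r)_+.$$

By Step 1, $L(r,V_\alpha)/\alpha\le L(r,V_\alpha/\alpha)\le L(r,V')$, and $v-L(r,v)$ is nondecreasing in $v$. Hence

$$S(p)\ge V-L(r,V)+(U-r)_+=\Phi(r,V)+\max\{U,r\}.$$

If $U\ge r$, this proves part 1. If $U<r$, then $\kappa=0$ and $b=\alpha y$. Lemma 2 then gives a larger piece rate under which the agent gets $r$ and the principal at least $S(p)-r\ge\Phi(r,V)$. That contract has the form (1) with $\beta=0$.

*Step 5: sharpness.*

Let $A=e^V-1$ and $D=\Theta=\{1,\dots,n\}$, with a uniform prior and $k>\log n$. Let output be $\log(1+nA)$ if $d=\theta$ and $0$ otherwise. By Theorem 1 and concavity, first-best welfare is $V$.

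Take a feasible profile with agent utility $r\le V$, and let $s$ be the probability that $d=\theta$. By Lemma 1, (2) and Jensen's inequality,

$$s\le1/n+\bar a\le1/n+1-e^{-r}.$$

If decision and state were independent, $d=\theta$ would have probability $1/n$. The data processing inequality therefore gives $c(p)\ge s\log(ns)+(1-s)\log(1-s)$. Hence

$$S(p)\le h(s)+\frac1{nA},\qquad h(s)=s\log\frac As-(1-s)\log(1-s).$$

The function $h$ is uniformly continuous on $[0,1]$ and increasing on $[0,1-e^{-V}]$, and $h(1-e^{-r})=\Phi(r,V)+r$. So the profit $S(p)-r$ is at most $\Phi(r,V)+o(1)$ as $n\to\infty$, uniformly over profiles. ∎

**Corollary 1.** *The infimum of $\Pi$ over problems with first-best welfare $V$ is $W\big((e^V-1)/e\big)$. In particular, every problem has*

$$\Pi\ge V/e,\qquad\text{and}\qquad\Pi\ge V-1-\log V\ \text{ if }V>1.$$

*The constant $1/e$ cannot be increased.*

*Proof.* Profiles that give the agent more than $V$ have negative profit. So by Proposition 1 and (5), the infimum is $g_1(V)=W((e^V-1)/e)$. This function is convex, with $g_1(0)=0$ and $g_1'(0)=1/e$. That gives the first bound and its sharpness. For the second, $\Phi(\log V,V)\ge(1-1/V)(V-\log V)\ge V-1-\log V$. ∎

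Without a capacity constraint, the contract behind the corollary needs no fixed point. Take $\alpha=\rho=1$ in Step 2: maximize $E_\pi W(A_\theta(q)/e)$ over $q$, and set $\beta(\theta)=1+W(A_\theta(q)/e)$.

**The principal's liability limit.** The form of the contract below is due to Clark and Reggiani. Their derivation assumes an interior experiment and a strictly convex cost, and mutual information is not strictly convex. We remove both assumptions and determine the signs of the transfers.

**Proposition 2.** *For every $r\in[0,V]$, $\Pi(r)$ is attained by a contract with $b\le y$. For $r=0$, it is attained by a contract that pays nothing on unused decisions and pays*

$$b(d,\theta)=\big(\alpha y(d,\theta)-\beta(\theta)-\gamma(d)\big)_+$$

*on the others, where $\alpha\in(0,1]$, $\beta\ge0$ and $\gamma\ge0$.*

*Proof.* Let $(p,a)$ solve (3) and let $C$ be the support of $q$. We may take $1-a_\theta=\min_{d\in C}p(d|\theta)/q(d)$. Let $b$ be the contract of Lemma 1. It suffices to show that $b$ has the stated form, since Lemma 2 covers the case $R(a)<r$ and preserves $b\le y$. If $a=0$ then $b=0$, so assume $a\ne0$.

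Put $v_\theta=\log(1-a_\theta)$. Then $(p,v)$ maximizes $S$ among experiments with support $C$, subject to

$$c(p)\le k,\qquad\log\frac{p(d|\theta)}{q(d)}\ge v_\theta,\qquad E_\pi v_\theta\ge-R(a),$$

where the number $R(a)$ is held fixed. For small $\eta>0$, the direction $\dot p=q-p$, $\dot v_\theta=a_\theta/(1-a_\theta)-\eta$ strictly relaxes every binding inequality. So the Mangasarian–Fromovitz condition holds and multipliers exist.

Normalize the weight on $c$ to one, and let $\alpha\in(0,1]$ be the resulting weight on output. Let $\pi(\theta)\nu(d,\theta)\ge0$ and $\kappa\ge0$ be the multipliers on the last two constraints. For some $\beta:\Theta\to\mathbb R$, the first-order conditions read

$$b=\alpha y-\beta(\theta)-\gamma(d)+\frac{\nu(d,\theta)}{p(d|\theta)},\qquad\nu b=0,\qquad\sum_d\nu(d,\theta)=\kappa,\qquad\gamma(d)=\frac{E_\pi\nu(d,\theta)}{q(d)}.$$

Thus $b=(\alpha y-\beta-\gamma)_+$, $\gamma\ge0$ and $\sum_dq(d)\gamma(d)=\kappa$.

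Where $\nu>0$ we have $b=0$, and so $p(d|\theta)\le q(d)$. Since $y\ge0$, this gives $\nu(d,\theta)\le q(d)(\beta(\theta)+\gamma(d))_+$. If $\kappa>0$ and $\beta(\theta)<0$, summing over $d$ gives $\kappa<\kappa$. If $\kappa=0$, then $b=\alpha y-\beta$ vanishes for some $d\in C$ in each state. In both cases $\beta\ge0$. ∎

## 4 Computing the optimal contract

In this section there is no capacity constraint, and $y$, $\pi$ and $r$ are rational.

**An approximation scheme.** Problem (3) fails to be concave only because of the product $(1-a_\theta)q(d)$. We relax it by letting $a$ respond to the decision, provided that its successive values form a martingale. A bounded martingale cannot move much at a typical step, so the relaxation gains little.

**Proposition 3.** *Given $r\in[0,V]$ and $\delta\in(0,1/2)$, one can compute a feasible profile that gives the agent at least $r$ and the principal at least $\Pi(r)-6\delta V$. The running time is $|D|^{O(1/\delta^2)}$ times a polynomial in the input length. For $r=0$ the profit is at least $(1-6e\delta)\Pi$.*

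*Proof.* Let $\underline\pi=\min_\theta\pi(\theta)$. Choosing one decision blindly shows that $V\ge\underline\pi\max y$. We may assume $y\ne0$.

*Step 1: guessing $\bar a$.*

Let $(q,a,x)$ be an optimal plan. The contract $b=y$ shows that $\Pi(r)\ge0$, so $\bar a\le R(a)\le S(p)\le V$.

For $t\in[0,1]$, the plan $(q,ta,tx)$ has no larger rent. Its welfare is at least $tS(p)$, because $S$ is concave and $y\ge0$. If $\bar a<\delta\underline\pi$, take $t=0$, which loses at most $\bar a\max y\le\delta V$. Otherwise take $t\in[(1-\delta)^2,1-\delta]$ such that $t\bar a$ is a power of $1-\delta$, which loses at most $2\delta V$.

So some plan within $2\delta V$ of the optimum has $a_\theta\le1-\delta$ for all $\theta$, has $\bar a\le V$, and has $\bar a$ in the grid

$$\{0\}\cup\{(1-\delta)^j:\ j\ge1,\ (1-\delta)^j\ge\delta\underline\pi/4\}.$$

The algorithm tries every grid value. Fix this one.

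*Step 2: the relaxation.*

Let $K=\lceil1/\delta^2\rceil$. To each sequence $\sigma$ of at most $K$ decisions, assign a weight $w_\sigma\ge0$ and a vector $a_\sigma\in[0,1-\delta]^\Theta$ with $E_\pi a_\sigma=\bar a$. The empty sequence has weight $1$. For $|\sigma|<K$, also assign $x_\sigma\ge0$, and require $\sum_dw_{\sigma d}=w_\sigma$. When $w_\sigma>0$, put $q_\sigma(d)=w_{\sigma d}/w_\sigma$ and require

$$\sum_dq_\sigma(d)a_{\sigma d}=a_\sigma,\qquad\sum_dx_\sigma(d,\theta)=a_\sigma(\theta),\qquad E_\pi x_\sigma(d,\theta)=\bar a\,q_\sigma(d).$$

Then $\tilde p_\sigma(d|\theta)=(1-a_{\sigma d}(\theta))q_\sigma(d)+x_\sigma(d,\theta)$ is an experiment with marginal $q_\sigma$. Maximize

$$\frac1K\sum_{|\sigma|<K}w_\sigma\big[S(\tilde p_\sigma)-\max\{r,R(a_\sigma)\}\big].\tag{9}$$

In the variables $w_\sigma$, $w_\sigma a_\sigma$ and $w_\sigma x_\sigma$, the constraints and $w_\sigma\tilde p_\sigma$ are linear. Each term of (9) is the perspective of a concave function. So this is a bounded concave program over a polytope, and Theorem 4 applies. Using the plan of Step 1 at every $\sigma$ shows that its value is at least $\Pi(r)-2\delta V$.

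*Step 3: rounding.*

Take any feasible point. For each $\sigma$ with $|\sigma|<K$ and $w_\sigma>0$, the triple $(q_\sigma,a_\sigma,x_\sigma)$ satisfies (2) exactly. It is therefore a plan, with some experiment $p_\sigma$ and contract $b_\sigma$.

Draw a length uniformly from $\{0,\dots,K-1\}$, then $\sigma$ of that length according to $w$, then $d$ from $q_\sigma$. Draw $\theta$ independently from $\pi$. Write $\mathbb E$ for the expectation, and put

$$\varepsilon=1-a_\sigma(\theta),\qquad\varepsilon'=1-a_{\sigma d}(\theta),\qquad\zeta=\varepsilon-\varepsilon'.$$

We have $p_\sigma-\tilde p_\sigma=q_\sigma\zeta$ and $\sum_dq_\sigma(d)\zeta=0$. On the support of $q_\sigma$, $\log(p_\sigma/q_\sigma)=b_\sigma+\log\varepsilon$. Bounding the concave function $S$ by its tangent at $p_\sigma$ gives

$$\mathbb E[S(\tilde p_\sigma)-S(p_\sigma)]\le-\mathbb E[\zeta(y-b_\sigma)]\le\mathbb E[|\zeta|\,y]+\mathbb E[\zeta_+b_\sigma].\tag{10}$$

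Output is unbounded, so we control it using the first best. Let $\beta^*(\theta)=\log Z_\theta\ge0$, with $Z_\theta$ from Theorem 1 for the contract $y$. Then $E_\pi\beta^*=V$, and $E_\pi e^{y(d,\theta)-\beta^*(\theta)}\le1$ for every $d$. Put $z=(y-\beta^*)_+$. Since $t^2\le e^t-1$ for $t\ge0$,

$$z^2\le e^z-1\le(e^{y-\beta^*}-1)+\beta^*.$$

Hence $\mathbb Ez^2\le V$. The same inequality for $t^2$ gives $\mathbb E[\varepsilon b_\sigma^2]\le\mathbb E[\varepsilon(e^{b_\sigma}-1)]=\bar a\le V$.

For each $\theta$, the values $a_\sigma(\theta)$ along a random sequence form a martingale in $[0,1]$. Let $a_0$ be its initial value. Telescoping its squares gives $\mathbb E[\zeta^2\mid\theta]\le a_0(1-a_0)/K$, so

$$\mathbb E\zeta^2\le V/K,\qquad\mathbb E[\beta^*\zeta^2]\le V/(4K).$$

Taylor's theorem gives $\zeta_+^2/\varepsilon\le2\big(\varepsilon'\log(\varepsilon'/\varepsilon)-\varepsilon'+\varepsilon\big)$. The right side has the same expectation as $2(\varepsilon'\log\varepsilon'-\varepsilon\log\varepsilon)$, which also telescopes. Since $-(1-a_0)\log(1-a_0)\le a_0$, we get $\mathbb E[\zeta_+^2/\varepsilon]\le2V/K$.

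Now use $y\le\beta^*+z$ and the Cauchy–Schwarz inequality. The right side of (10) is at most

$$\sqrt{\mathbb E[\beta^*\zeta^2]\,\mathbb E\beta^*}+\sqrt{\mathbb E\zeta^2\,\mathbb Ez^2}+\sqrt{\mathbb E[\zeta_+^2/\varepsilon]\,\mathbb E[\varepsilon b_\sigma^2]}\ \le\ \Big(\tfrac12+1+\sqrt2\Big)\frac V{\sqrt K}\ \le\ 3\delta V.$$

So the best of the plans $(p_\sigma,a_\sigma)$ is within $3\delta V$ of (9). Solve the programs and compare the resulting plans with total numerical error at most $\delta\underline\pi\max y\le\delta V$. Return the best plan with its contract from Lemma 1, adding the constant $(r-R(a))_+$. The plan is rational, so the payments are expressed exactly by logarithms of rationals. The last claim follows from Corollary 1. ∎

The contract returned is nonnegative, but we do not show that it satisfies $b\le y$. By Proposition 2, the value it approximates is the same with or without that limit.

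**Limits on computation.** Under standard assumptions, the problem cannot be solved exactly in polynomial time, and $\delta$ cannot be removed from the exponent.

**Proposition 4.**

1. *Consider problems with $n$ decisions, $n$ equally likely states and outputs in $[0,4]$, in which every decision has prior mean output $2$. It is NP-hard to distinguish $\Pi=2$ from $\Pi\ge2+n^{-5}$.*
2. *Unless $\mathrm{FPT}=\mathrm W[1]$, no algorithm approximates $\Pi$ within a factor $1-\delta$ in time $f(\delta)$ times a fixed polynomial in the input length, for any computable $f$.*

*Proof of part 1.* We reduce from deciding whether a graph has an independent set of size $j\ge2$. Take four disjoint copies of the graph, with $n$ vertices in total and adjacency matrix $B$. Put $N=4(j-1)$. The independence number is now either at most $N$ or at least $N+4$.

Let $D=\Theta$ be the vertex set and define

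$$y_0=\frac{(N+2)I+NB}{N+1},\qquad y(d,\theta)=y_0(d,\theta)+2-E_\pi\,y_0(d,\cdot).$$

The zero contract earns $2$. For a plan with $\bar a>0$, the distribution $\mu(d,\theta)=\pi(\theta)x(d,\theta)/\bar a$ has marginals $q$ and $\mu_\Theta(\theta)=\pi(\theta)a_\theta/\bar a$. By (2),

$$E_p[y]=2+\bar a\,\Gamma,\qquad\Gamma=E_\mu[y_0]-E_{q\otimes\mu_\Theta}[y_0].$$

Suppose the independence number is at most $N$. Let $\eta$ be the mass of $\mu$ off the diagonal. Both marginals dominate the diagonal part of $\mu$, so Theorem 2 gives

$$(N+1)\Gamma\le N+2-2\eta-(1-\eta)^2\le N+1.$$

Since $R(a)\ge\bar a$, no plan earns more than $2$.

Suppose instead that $T$ is an independent set of size $m=N+4$. Let $q$ be uniform on $T$. For $\theta\in T$ set $a_\theta=x(\theta,\theta)=t=m^{-3}$, and set all other entries to zero. Then $\bar a=tm/n$ and

$$\Gamma=\frac{(N+2)(N+3)}{(N+1)(N+4)}\ge1+\frac2{m^2}.$$

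Bounding relative entropy by $\chi^2$-divergence gives $c(p)\le\bar a\,t(m-1)$. Also $R(a)\le\bar a(1+t)$. So profit is at least $2+\bar a(2/m^2-tm)=2+1/(nm^4)\ge2+n^{-5}$. ∎

*Proof of part 2.* We reduce from the problem in Theorem 3, with $\ell\ge3$ colors.

*Step 1: construction.*

Decisions are the edges between differently colored vertices. They fall into $m=\binom\ell2$ groups according to the colors they join, and we may assume that no group is empty.

Assign to the vertices distinct nonconstant rows $\chi_v:\Omega\to\{\pm1\}$ of a Sylvester–Hadamard matrix of linear size. These have mean zero and are orthonormal under the uniform distribution on $\Omega$. For an edge $d=uv$, put $h_d=(\chi_u+\chi_v)/2$.

States $\theta=(i,\omega)$ consist of a group and an element of $\Omega$, and are equally likely. Fix $\tau\in(0,1/2]$ and a large $M\ge m$. Output is $2M$ if $d$ is in group $i$, and $2M-M(1+\tau h_d(\omega))$ otherwise. Define

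$$T_\theta(q)=\sum_{d\notin\text{group }i}q(d)(1+\tau h_d(\omega)),\qquad\Lambda(q)=E_\pi\log T_\theta(q).$$

Call $q$ *balanced* if it gives each group mass $1/m$, in which case $T_\theta(q)\ge1/3$. Let $\Lambda^*$ be the minimum of $\Lambda$ over balanced $q$. Since $\Lambda$ is concave, the minimum is attained by some $q^*$ that uses one edge $d_i$ from each group.

*Step 2: profit.*

We claim that, with an absolute implied constant,

$$\Pi=2M-1-\log(mM)-\Lambda^*+O(\log^2M/M).\tag{11}$$

For the lower bound, take $1-a_\theta=1/(MT_\theta(q^*))$. In state $(i,\omega)$, put all of $x$ on $d_i$. The marginal determined by (2) is $q=(1+O(1/M))q^*$. Expected output is $2M-1+O(1/M)$, the cost is at most $\log m$, and the rent is $\log M+\Lambda^*$.

For the upper bound, let an optimal plan choose the wrong group with probability $\eta$. Then $\Pi\le2M-M\eta/2$, so the lower bound gives $\eta=O(\log M/M)$. Its marginal $q$ is within total variation $\eta$ of a balanced distribution, and so $\Lambda(q)\ge\Lambda^*-O(\eta)$. Fano's inequality gives $c(p)\ge\log m-O(\log^2M/M)$. In each state, lost output plus rent is at least

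$$M(1-a_\theta)T_\theta(q)-\log(1-a_\theta)\ge1+\log(MT_\theta(q)).$$

Together these bounds prove (11).

*Step 3: cliques.*

Consider a balanced $q$ with one edge $d_j$ per group. Let $J$ count the unordered pairs of these edges that share an endpoint. Then $J\le\ell\binom{\ell-1}2$, with equality exactly when the edges form a clique.

Here $T_\theta(q)=(1-1/m)(1+\tau H_\theta)$, where $H_\theta$ is the average of $h_{d_j}(\omega)$ over $j\ne i$. We have $|H_\theta|\le1$ and $E_\pi H_\theta=0$. Expanding the logarithm and using orthonormality,

$$\Lambda(q)=\log\Big(1-\frac1m\Big)-\frac{\tau^2}{4(m-1)^2}\Big(m-1+\frac{m-2}mJ\Big)+O(\tau^3).$$

Take $\tau$ to be a small constant times $m^{-2}$. Then $\Lambda^*$ is larger by $\Omega(m^{-6})$ when there is no clique than when there is one. Take $M$ to be a large constant times $m^7$. By (11), approximating $\Pi$ with relative error a small constant times $m^{-13}$ decides which case holds. The supposed algorithm would do this in fixed-parameter time. ∎

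## 5 Discussion

### 5.1 Debt and indexing

Contract (1) lies within $\log2$ of $(\alpha y-\beta(\theta))_+$. So the agent holds a smoothed share of equity behind debt whose face value is indexed to the state. Both parties' payoffs are nondecreasing in output, and the decision itself need not be verifiable.

Indexing cannot be dropped. For $j=1,\dots,J$, let $m_j=\lceil\exp(2^j)\rceil$, and take $n\ge m_J$ decisions and no capacity constraint. With probability $2^{-j}$, a uniformly drawn set of $m_j$ decisions succeeds. With the remaining probability none does. Success yields $M=\log(1+n)$ and failure yields $0$. By symmetry and concavity, $V=\sum_j2^{-j}\log(1+m_j)\ge J$.

A contract that depends only on output pays a base wage and a bonus $M-t$ for success. For $0<t\le M$, Theorem 1 and symmetry bound the probability of success, given $j$, by $4\exp(2^j-t)$. Splitting the sum over $j$ at $2^j=t/2$, profit is at most $t(4/t+4e^{-t/2})<7$. Other values of $t$ do no better. Such contracts therefore earn a vanishing share of $V$ as $J$ grows, while (1) earns at least $V/e$.

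### 5.2 Scope of the guarantee

Convexity and Blackwell monotonicity of the cost are not enough for a constant guarantee. Take $n$ equally likely states and $y=\mathbf 1\{d=\theta\}$. Let an experiment cost $\Psi(s)=s-(1+\log(ns))/n$, where $s$ is the probability that the best guess based on it is correct. Then $V=(1+\log n)/n$. To stop the agent from mixing in a blind draw from $q$, the principal must pay at least $\Psi'(s)(s-1/n)\ge s-2/n$. So $\Pi\le2/n$.

Our guarantee compares profit with total welfare, which is why output must be nonnegative. It does not bound the gain over the best uninformed decision. By Proposition 4, it is NP-hard even to tell whether that gain is positive.

## 6 Conclusion

When information is priced by mutual information, moral hazard reduces the principal's payoff by a factor of at most $e$, and by a vanishing fraction when the stakes are large. Searching for one good project among many is the worst case at every point of the Pareto frontier, and smoothed indexed debt guarantees that frontier in every problem. Without a capacity constraint, the optimal contract is hard to compute exactly but can be approximated to any fixed accuracy in polynomial time. We leave open whether the approximation scheme extends to a binding capacity constraint, and which other costs admit a constant guarantee.

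## Appendix: Results used in the proofs

**Theorem 1** (Matějka and McKay 2015; Caplin, Dean and Leahy 2019). *Without a capacity constraint, the agent's utility under $b$ is $\max_{q\in\Delta(D)}E_\pi\log Z_\theta$, where $Z_\theta=\sum_dq(d)e^{b(d,\theta)}$. A distribution $q$ is a maximizer if and only if $E_\pi[e^{b(d,\theta)}/Z_\theta]\le1$ for every $d$. The optimal experiments are exactly $p(d|\theta)=q(d)e^{b(d,\theta)}/Z_\theta$ for maximizers $q$, and $q$ is then the marginal of $p$.*

**Theorem 2** (Motzkin and Straus 1965). *For a graph with adjacency matrix $B$, the minimum of $u^\top(I+B)u$ over probability vectors $u$ is the reciprocal of the independence number.*

**Theorem 3** (Fellows et al. 2009). *Deciding whether a graph with vertices of $\ell$ colors has a clique containing one vertex of each color is $\mathrm W[1]$-hard with parameter $\ell$.*

**Theorem 4** (ellipsoid method; Grötschel, Lovász and Schrijver 1988). *Let a concave function on an explicitly given rational polytope be bounded in absolute value by $F$ and computable to any precision in polynomial time. A rational point of the polytope whose value is within $\eta$ of the maximum can be found in time polynomial in the description length and $\log(F/\eta)$.*
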